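\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{theorem}
\setlist[enumerate]{label=(\thetheorem.\arabic*),font=\upshape}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
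\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{GIT-stability of KSB-stable varieties via a finite cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kov\'acs and Taji that KSB-stable varieties,
and more generally the objects of a good, functorially polarized, semipositive moduli
functor, are asymptotically GIT-stable. The invariant sections come from Serre
vanishing on one finite cover of the moduli stack. Neither weak positivity nor the
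existence of a coarse moduli space is used. The argument also shows that a single
determinant of a Hodge bundle can serve as the linearization.
\end{abstract}

\maketitle

\section{Introduction}

Geometric invariant theory (GIT) constructs a moduli space as the quotient of a
parameter scheme $H$ of embedded varieties. What it requires is a linearized line
bundle on $H$ with enough invariant sections \cite{MFK94}. For stable curves the
classical Chow and Hilbert linearizations have this property \cite{Mum77},
\cite{Gie82}. For the stable varieties of Koll\'ar and Shepherd-Barron \cite{KSB88}
the classical asymptotic approach fails, see \cite{WX14}.

Two other methods are available in higher dimensions, and both rest on the positivity
of direct images of pluricanonical sheaves. Viehweg \cite{Vie95} changed the
linearization and deduced the stability of canonically polarized manifolds from weak
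positivity. Koll\'ar \cite{Kol90} left GIT aside and proved that a proper moduli
space, once it exists as an algebraic space, is projective if these direct images are
nef. Fujino \cite{Fuj18} established this nefness for KSB-stable families.

Recently Kov\'acs and Taji \cite{KT26} carried out Viehweg's method for all
KSB-stable varieties. The purpose of this note is to give a simpler proof of their
theorem. Fix a dimension, a volume, and one of the finitely many Hilbert functions
that then occur. Let $H^{r,k}$ parametrize the corresponding KSB-stable varieties,
$k$-canonically embedded in $\bP^{r-1}$. Let $f\colon\mathfrak X\to H^{r,k}$ be the
universal family, and put $\lambda_j=\det f_*\omega^{[j]}_{\mathfrak X/H^{r,k}}$.

\begin{theorem}\label{thm:KSB}
For every sufficiently divisible $k$ there is an integer $\mu_0(k)$ with the
following property. For all integers $\mu\geq\mu_0(k)$, $a\geq0$ and $b>0$, the
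linearized line bundle
\begin{equation}\label{eq:lin}
  \lambda_k^{a}\otimes\lambda_{k\mu}^{b}
\end{equation}
is ample on $H^{r,k}$, and every point of $H^{r,k}$ is GIT-stable with respect to it.
The GIT-quotient is projective and is the coarse moduli space.
\end{theorem}

The case $(a,b)=(1,r)$ is \cite[Thm.~1.1]{KT26}, with the linearizations used there.
As in that paper, stability refers to the quasi-projective scheme $H^{r,k}$ and not
to its closure in the Hilbert scheme.

\subsection{Semipositive moduli functors}
The proof works for the same class of moduli functors as the one in \cite{KT26}. We
recall the terminology in \S\ref{ss:moduli}.

\begin{definition}[{cf.~\cite[2.4]{Kol90}, \cite[Def.~1.3]{Fuj18}}]
A functorially polarized moduli functor is \emph{semipositive} if, for all
sufficiently divisible $k$, the sheaf $f_*\sL^{[k]}$ is nef for each of its families
$f\colon(X,\sL)\to C$ over a smooth projective curve.
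\end{definition}

\begin{theorem}\label{thm:general}
The conclusions of Theorem~\ref{thm:KSB} hold for every good, functorially polarized,
semipositive moduli functor, with $\lambda_j=\det f_*\sL^{[j]}$.
\end{theorem}

This contains \cite[Thm.~1.4]{KT26}. The main technical result of that paper,
\cite[Thm.~1.5]{KT26}, plays no part in our proof, but it can be recovered
afterwards.

\begin{corollary}\label{cor:WP}
For such a functor and all sufficiently divisible $k$, the sheaf $f_*\sL^{[k]}$ is
weakly positive over $B$ for each family $f\colon(X,\sL)\to B$ over a reduced
quasi-projective scheme.
\end{corollary}

\subsection{Outline of the proof}
Write $H=H^{r,k}$ and $G=\PGL_r$. The moduli stack $\cM=[H/G]$ is proper, so there is
a finite surjection $p\colon Z\to\cM$ from a proper scheme. We prove two statements.
\begin{itemize}
\item If $\lambda$ is a line bundle on $\cM$ and $p^*\lambda$ is ample, then every
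  point of $H$ is stable with respect to $\lambda$ (Theorem~\ref{thm:criterion}).
\item Semipositivity implies that $p^*\lambda_{k\mu}$ is ample
  (Proposition~\ref{prop:ample}).
\end{itemize}

The main difficulty in \cite{KT26} is that $H$ need not be normal, and positivity
need not descend along a finite cover of a scheme that is neither normal nor proper.
It is overcome there by a stratified stable reduction, a tower of flat coverings and
Gabber's extension theorem, after which Viehweg's stability criterion is applied. We
descend to $\cM$ instead, and what we descend is the vanishing of cohomology. This
works for any finite surjection $p$, flat or not, and whatever the singularities of
$H$ are (Lemma~\ref{lem:vanishing}).

\subsection{Relation to earlier work}
The use of finite covers to remove finite stabilizers in the construction of
quotients goes back to Seshadri \cite{Ses72}. Lemma~\ref{lem:vanishing} is an
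equivariant variant of Grothendieck's argument that ampleness descends along finite
surjections of proper schemes \cite[III, 2.6.2]{EGA}, \cite[Ex.~III.5.7]{Har77}.
Proposition~\ref{prop:ample} is a special case of Koll\'ar's ampleness lemma
\cite[3.9, 3.13]{Kol90}, see also \cite{KP17}. The proof we give is his. It becomes
short in this case, and we include all of it.

One could also reach Theorem~\ref{thm:KSB} by constructing the quotient first. The
coarse space exists as an algebraic space \cite{KM97}, \cite{Kol97}. A power of
$\lambda_{k\mu}$ descends to it and is ample \cite{Kol90}, \cite{Fuj18}. Stability
then follows from Mumford's converse to GIT \cite[Prop.~0.7 and Ch.~1, \S4]{MFK94}.
This deduction may well be familiar to experts. From it we keep only the finite cover
and the ampleness argument on that cover. Section~\ref{s:descent} replaces the
existence theorem for the coarse space, the descent of line bundles to it, the
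ampleness criterion for algebraic spaces and Mumford's converse. In particular, here
it is GIT that constructs the moduli space.

\subsection{Linearizing by a single determinant}
Kov\'acs and Taji raise the question whether $\lambda_k$ itself is ample on $H^{r,k}$
and can be used as the linearization \cite[\S1.3]{KT26}. Our cover $Z$ does not
depend on $k$, and this gives the answer.

\begin{corollary}\label{cor:single}
In Theorems~\ref{thm:KSB} and~\ref{thm:general}, for all sufficiently divisible $k$,
the line bundle $\lambda_k$ is ample on $H^{r,k}$ and every point of $H^{r,k}$ is
GIT-stable with respect to it.
\end{corollary}

\section{Preliminaries}

All schemes and stacks are of finite type over $\bC$. A subscript on a sheaf that
names a scheme, as in $\sF_H$, denotes pullback to that scheme.

\subsection{Nef, big and ample sheaves}

\begin{fact}
We use the following textbook results.
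\begin{enumerate}
\item\label{f:nef} On proper schemes, pullbacks, locally free quotients, direct sums,
  symmetric powers and exterior powers of nef vector bundles are nef
  \cite[6.1.2, 6.2.12]{Laz04}. The product of a nef and an ample line bundle is ample
  \cite[1.4.10]{Laz04}.
\item\label{f:NM} (Nakai--Moishezon.) A line bundle on a proper scheme is ample if
  its top self-intersection on every integral closed subscheme of positive dimension
  is positive \cite[Thm.~1.37]{KM98}.
\item\label{f:big} On an integral projective variety, a line bundle is big if some of
  its sections define a rational map that is generically finite onto its image. A nef
  line bundle is big if and only if its top self-intersection is positive. Adding a
  nef or an effective divisor preserves bigness \cite[\S2.2]{Laz04}.
\item\label{f:Kod} (Kodaira's lemma.) If $\sN$ is big and $D$ is an effective Cartier
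  divisor, then $\sN^m(-D)$ has a nonzero section for some $m>0$ \cite[2.2.6]{Laz04}.
\end{enumerate}
\end{fact}

\subsection{Stable points and quotient stacks}
Let a reductive group $G$ act on a quasi-projective scheme $H$ with finite
stabilizers. All orbits have the same dimension, so all orbits are closed. Mumford's
definition of a (properly) stable point \cite[Defs.~1.7, 1.8]{MFK94} therefore takes
the following form.

\begin{definition}
A point $x\in H$ is \emph{GIT-stable} with respect to a $G$-linearized line bundle
$\lambda$ if, for some $n>0$, there is a section $s\in H^0(H,\lambda^n)^G$ whose
nonvanishing locus $H_s$ is affine and contains $x$.
\end{definition}

If every point is stable, then a geometric quotient $H/G$ exists and is
quasi-projective \cite[Thm.~1.10]{MFK94}.

Coherent sheaves on the stack $[H/G]$ are the same as $G$-linearized coherent sheaves
on $H$. Since taking $G$-invariants is exact, every such sheaf $\sF$ satisfies
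\begin{equation}\label{eq:coh}
  H^i\big([H/G],\sF\big)=H^i(H,\sF_H)^G .
\end{equation}
In particular these groups vanish for $i>\dim H$.

\begin{fact}
We need two general results on finite morphisms.
\begin{enumerate}
\item\label{f:cover} Every separated Deligne--Mumford stack admits a finite
  surjective morphism from a scheme \cite[Thm.~16.6]{LMB00}, \cite[Thm.~2.7]{EHKV01}.
\item\label{f:Chev} (Chevalley.) If $U'\to U$ is a finite surjection of separated
  schemes and $U'$ is affine, then $U$ is affine \cite[II, 6.7.1]{EGA}.
\end{enumerate}
\end{fact}

\subsection{Moduli functors and Hilbert schemes}\label{ss:moduli}
We follow the conventions of \cite[\S\S1.1, 2.7, 3.1, 4.1]{KT26}. Thus a \emph{good}
moduli functor is bounded, separated and proper, its objects have finite automorphism
groups, and its embedded objects are parametrized by a finite union of locally closed
subschemes of a Hilbert scheme. We treat one Hilbert function at a time.

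\begin{setup}\label{setup:moduli}
Let $\sM$ be a good, functorially polarized, semipositive moduli functor. These
hypotheses enter only in the following form.
\begin{enumerate}
\item\label{m:stack} The moduli stack $\cM$ is a proper Deligne--Mumford stack. The
  functorial polarization is a sheaf $\sL$ on its universal family
  $f\colon\cX\to\cM$.
\item\label{m:bounded} There is a $k_0>0$ such that, for every positive multiple $k$
  of $k_0$, the sheaf $\sL^{[k]}=(\sL^{[k_0]})^{k/k_0}$ is invertible, and on each
  fiber it is very ample and has no higher cohomology. Hence $\sE_k:=f_*\sL^{[k]}$ is
  a vector bundle on $\cM$ whose formation commutes with base change.
\item\label{m:nef} For these $k$, the pullback of $\sE_k$ to any smooth projective
  curve is nef. Hence so is its pullback to any proper scheme.
\end{enumerate}
We put $\lambda_k=\det\sE_k$.
\end{setup}

\begin{notation}\label{not:Hilb}
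Let $k$ be a positive multiple of $k_0$ and let $r$ be the rank of $\sE_k$. The
quasi-projective scheme $H^{r,k}$ parametrizes objects $(X,L)$ together with a basis
of $H^0(X,L^{[k]})$ up to a common scalar. In other words, $H^{r,k}\to\cM$ is the
$\PGL_r$-torsor of projective frames of $\sE_k$, and
\[
  \cM=[H^{r,k}/\PGL_r].
\]
Each $\lambda_j$ thus pulls back to a linearized line bundle on $H^{r,k}$. This is
the linearization by base change of \cite[\S4.2]{KT26}. The group $\SL_r$ used there
acts through its finite surjection onto $\PGL_r$, so the two groups have the same
invariant sections and the same stable points.

By Grothendieck's construction of the Hilbert scheme (see \cite[Ch.~1]{Vie95}) there
is a $\mu_0(k)>0$ such that the following holds for all $\mu\geq\mu_0(k)$. The
multiplication map $\Sym^\mu\sE_k\to\sE_{k\mu}$ is surjective, and the morphism
\begin{equation}\label{eq:Gr}
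  H^{r,k}\longrightarrow\Gr,\qquad
  (X\subset\bP^{r-1})\longmapsto
  \big[\Sym^\mu\bC^r\twoheadrightarrow H^0(X,\sO_X(\mu))\big],
\end{equation}
to the Grassmannian of quotients of $\Sym^\mu\bC^r$ is injective.
\end{notation}

\section{Descent of stability from a finite cover}\label{s:descent}

This section concerns an arbitrary group action with finite stabilizers.

\begin{setup}\label{setup:cover}
Let a reductive group $G$ act with finite stabilizers on a quasi-projective scheme
$H$, and put $\cM=[H/G]$. Let $p\colon Z\to\cM$ be a finite surjective morphism from
a proper scheme. Let $\lambda$ be a line bundle on $\cM$ such that $p^*\lambda$ is
ample.
\end{setup}

\subsection{Serre vanishing}

\begin{lemma}\label{lem:vanishing}
In Set-up~\ref{setup:cover}, for every coherent sheaf $\sF$ on $\cM$ and every $i>0$,
we have $H^i(\cM,\sF\otimes\lambda^n)=0$ for $n\gg0$.
\end{lemma}

\begin{proof}
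We first relate $\sF$ to sheaves on $Z$.

\begin{claim}\label{claim:sub}
If $\sF\neq0$, then there is a nonzero map $p_*\sG\to\sF$ with $\sG$ coherent on $Z$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:sub}]
The sheaf $\sHom(p_*\sO_Z,\sF)$ is a coherent $p_*\sO_Z$-module, so it has the form
$p_*\sG$. Evaluation at $1$ maps it to $\sF$. We check that this map is nonzero at an
associated point $y\in H$ of $\sF_H$. Let $R$ be the stalk of $(p_*\sO_Z)_H$ at $y$.
As $p$ is surjective, the algebra $R\otimes\kappa(y)$ is nonzero, so it has a
$\kappa(y)$-linear form with $1\mapsto1$. The composite
$R\to\kappa(y)\hookrightarrow(\sF_H)_y$ does not vanish at $1$.
\end{proof}

Apply the claim to $\sF$, then to the cokernel of the resulting map, and so on. As
$\cM$ is noetherian, we obtain a finite filtration of $\sF$ whose graded pieces are
quotients of sheaves of the form $p_*\sG$.

We now use descending induction on $i$, for all $\sF$ at once. The case $i>\dim H$
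follows from \eqref{eq:coh}. For the inductive step, the filtration allows us to
assume that there is an exact sequence $0\to\sK\to p_*\sG\to\sF\to0$. Since $p$ is
finite, we get an exact sequence
\[
  H^i(Z,\sG\otimes p^*\lambda^n)\longrightarrow
  H^i(\cM,\sF\otimes\lambda^n)\longrightarrow
  H^{i+1}(\cM,\sK\otimes\lambda^n).
\]
For $n\gg0$ the first group is zero by Serre vanishing on $Z$, and the last is zero
by induction.
\end{proof}

\subsection{A stability criterion}

\begin{theorem}\label{thm:criterion}
In Set-up~\ref{setup:cover}, the line bundle $\lambda_H$ is ample, every point of $H$
is GIT-stable with respect to it, and $H/G$ is projective.
\end{theorem}

\begin{proof}
Let $x\in H$ be a closed point with stabilizer $G_x$. Its orbit is closed, and so
defines an ideal sheaf $\sI\subset\sO_\cM$. By Lemma~\ref{lem:vanishing} there is an
$n>0$, divisible by the order of $G_x$, with $H^1(\cM,\sI\otimes\lambda^n)=0$. Then
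the restriction map
\[
  H^0(\cM,\lambda^n)=H^0(H,\lambda_H^n)^G\longrightarrow
  H^0(G\cdot x,\lambda_H^n)^G=\big(\lambda_H^n|_x\big)^{G_x}=\lambda_H^n|_x
\]
is surjective. Hence there is a section $s\in H^0(\cM,\lambda^n)$ with $s(x)\neq0$.

The open set $Z_s=\{p^*s\neq0\}$ is affine, because $Z$ is proper and $p^*\lambda$ is
ample. The scheme $Z_s\times_\cM H$ is a $G$-torsor over $Z_s$, so it is affine too.
It is finite and surjective over $H_s$, so $H_s$ is affine by \ref{f:Chev}. Thus $x$
is stable.

The affine open sets $H_s$ cover $H$, so $\lambda_H$ is ample. The quasi-projective
scheme $H/G$ is the image of the proper scheme $Z$, so it is projective.
\end{proof}

\section{Semipositivity implies asymptotic stability}

We work in Set-up~\ref{setup:moduli}. Using \ref{f:cover}, fix a finite surjection
$p\colon Z\to\cM$ from a scheme. Since $\cM$ is proper, so is $Z$.

\subsection{Ampleness on the cover}

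\begin{proposition}[Koll\'ar]\label{prop:ample}
If $k$ is a positive multiple of $k_0$ and $\mu\geq\mu_0(k)$, then
$p^*\lambda_{k\mu}$ is ample.
\end{proposition}

\begin{proof}
Take an integral closed subscheme of $Z$ of positive dimension, and let $Y$ be a
smooth projective variety with a birational morphism onto it. Let $\sE$ and $\sQ$ be
the pullbacks of $\sE_k$ and $\sE_{k\mu}$ to $Y$, of ranks $r$ and $q$, and put
$\lambda=\det\sQ$. All three are nef by \ref{m:nef} and \ref{f:nef}. By \ref{f:NM}
and \ref{f:big} it suffices to show that $\lambda$ is big.

Put $\sW=\sHom(\sO_Y^{r},\sE)=\sE^{\oplus r}$, and let $\pi\colon P\to Y$ be the
projective bundle of lines in $\sW$. In characteristic zero we have
$\pi_*\sO_P(n)=(\Sym^n\sW)^*$ for $n\geq0$. The inclusion
$\sO_P(-1)\subset\pi^*\sW$ is a map $\bC^r\otimes\sO_P\to\pi^*\sE\otimes\sO_P(1)$.
Take its $\mu$-th symmetric power, compose with $\Sym^\mu\sE\to\sQ$, and take the
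$q$-th exterior power. The result is a map
\begin{equation}\label{eq:Pluecker}
  \textstyle\bigwedge^q\big(\Sym^\mu\bC^r\big)\otimes\sO_P\longrightarrow
  \sN:=\pi^*\lambda\otimes\sO_P(\mu q).
\end{equation}

The dense open subset $P^\circ\subset P$ of invertible homomorphisms is the bundle of
projective frames of $\sE$, that is, $P^\circ=Y\times_\cM H^{r,k}$. On $P^\circ$ the
sections \eqref{eq:Pluecker} are the Pl\"ucker coordinates of the composite
\[
  P^\circ\longrightarrow H^{r,k}\longrightarrow\Gr .
\]
The first arrow is a base change of $Y\to\cM$, so it is quasi-finite on a dense open
set. The second is the injective map \eqref{eq:Gr}. Therefore $\sN$ is big.

Let $A$ be an effective ample divisor on $Y$. By \ref{f:Kod} there is an $m>0$ with
\[
  0\neq H^0\big(P,\sN^m(-\pi^*A)\big)
  =\Hom\big(\Sym^{m\mu q}\sW,\ \lambda^m(-A)\big).
\]
The image of a nonzero element of the right-hand side is $\sJ\otimes\lambda^m(-A)$
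for a nonzero ideal sheaf $\sJ$. Let $\tau\colon Y'\to Y$ be the blow-up of $\sJ$,
and write $\sJ\sO_{Y'}=\sO_{Y'}(-D)$. The line bundle $\tau^*\lambda^m(-\tau^*A-D)$
is a quotient of the nef bundle $\tau^*\Sym^{m\mu q}\sW$, so it is nef. Thus the
class of $\tau^*\lambda^m$ is the sum of a nef class, the effective divisor $D$ and
the big divisor $\tau^*A$. So $\tau^*\lambda$ is big, and hence so is $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $k$ be a positive multiple of $k_0$ and let $\mu\geq\mu_0(k)$. The line bundle
$p^*\lambda_k$ is nef by \ref{m:nef}, and $p^*\lambda_{k\mu}$ is ample by
Proposition~\ref{prop:ample}. Hence the pullback of \eqref{eq:lin} to $Z$ is ample,
and Theorem~\ref{thm:criterion} applies to $\cM=[H^{r,k}/\PGL_r]$. It gives the
ampleness, the stability and the projectivity of the quotient.

The points of a geometric quotient are the orbits, which here are the isomorphism
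classes of objects. A geometric quotient is also categorical
\cite[Prop.~0.1]{MFK94}, so it is universal for morphisms from $\cM$ to schemes. It
is therefore the coarse moduli space. (It is universal for morphisms to algebraic
spaces as well \cite[Thm.~6.6]{Alp13}.) \qed

\subsection{Proof of Theorem~\ref{thm:KSB}}
We check the conditions of Set-up~\ref{setup:moduli} for $\sL=\omega_{\cX/\cM}$, from
the same results as in \cite{KT26}. KSB-stable varieties of fixed dimension and
volume form a proper Deligne--Mumford stack of finite type, by \cite{HX13},
\cite{HMX18} and \cite{Kol23}; see \cite{Ben19} for a survey. This is \ref{m:stack}.
Since the stack is of finite type and $\omega_{\cX/\cM}$ is relatively ample,
\ref{m:bounded} holds for a sufficiently divisible $k_0$. After replacing $k_0$ by a
multiple, \ref{m:nef} is \cite[Thm.~1.2]{Fuj18}. Theorem~\ref{thm:general} now
applies. \qed

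\subsection{Proof of Corollary~\ref{cor:single}}
Let $k$ be a positive multiple of $k_0\,\mu_0(k_0)$. Then $k=k_0\mu$ with
$\mu\geq\mu_0(k_0)$, so $p^*\lambda_k$ is ample by Proposition~\ref{prop:ample}
applied to $k_0$ and $\mu$. Now apply Theorem~\ref{thm:criterion} to $\lambda_k$ and
the presentation $\cM=[H^{r,k}/\PGL_r]$. \qed

\subsection{Proof of Corollary~\ref{cor:WP}}
Put $\sE=\sE_k$, with $k$ a positive multiple of $k_0$. By the definition of weak
positivity \cite[Def.~2.11]{Vie95}, it suffices to find an ample line bundle $\sA$ on
$B$ such that, for each $\alpha>0$, the sheaf $\Sym^{2\alpha n}\sE_B\otimes\sA^{2n}$
is globally generated for all sufficiently divisible $n$.

By Theorem~\ref{thm:general}, $\cM$ is a separated Deligne--Mumford quotient stack
with projective coarse space. For such a stack the cover $Z\to\cM$ can be chosen
flat, with $Z$ projective \cite[Thm.~2.1]{KV04}. We conclude by the usual trace
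argument, cf.~\cite[Lem.~2.15]{Vie95}. Let $\sigma\colon B'=B\times_\cM Z\to B$ and
$g\colon B'\to Z$ be the projections, and let $\sN$ be ample on $Z$. Choose $\sA$
very ample and such that $\sigma^*\sA\otimes g^*\sN^{-1}$ and
$\sigma_*\sO_{B'}\otimes\sA$ are globally generated.

Since $\sE_Z$ is nef, $\Sym^{2\alpha n}\sE_Z\otimes\sN^n$ is globally generated for
all sufficiently divisible $n$ \cite[Prop.~2.9]{Vie95}. Hence so is $\sigma^*\sF$,
where $\sF=\Sym^{2\alpha n}\sE_B\otimes\sA^n$. It follows that $\sigma_*\sigma^*\sF$
is a quotient of a sum of copies of $\sigma_*\sO_{B'}$. As $\sigma$ is finite, flat
and surjective, the trace maps $\sigma_*\sigma^*\sF$ onto $\sF$. So $\sF\otimes\sA$
is globally generated, and therefore so is $\sF\otimes\sA^n$. \qed

\end{document}
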